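\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{Dynamic data structures for vertex deletion problems\\ without a promise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study parameterized vertex deletion problems whose yes-instances may be dense, in the setting where the input changes by one edge at a time. Earlier data structures for these problems need a promise that the input always stays close to a yes-instance. We remove this promise.

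Our first result concerns \textsc{Feedback Vertex Set in Tournaments} with solution size $K$. We give a deterministic data structure with amortized update time $\Oh(K^2)$ and query time $\Oh(2.08^K)$, which works on arbitrary tournaments.

We then use color-coding to prove a meta-theorem: for every class defined by finitely many forbidden induced subgraphs, dynamic vertex deletion reduces to dynamic recognition, with update overhead $K^{\Oh(1)}$. We also show that cographs can be recognized under arbitrary edge updates in randomized amortized time $\Oh(\log n)$. This leads to a complete classification. Dynamic \textsc{$H$-free Vertex Deletion} has update time $K^{\Oh(1)}\log n$ and query time $2^{\Oh(K)}$ if $H$ is an induced subgraph of the four-vertex path. For every other $H$, the OMv conjecture forces polynomial time per operation already for $K=0$.
\end{abstract}

\section{Introduction}

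A dynamic data structure for a parameterized problem keeps the answer up to date while the instance is modified. Ideally, the cost of a modification depends on the parameter and at most polylogarithmically on the size of the instance. Such data structures are known for many graph problems, see e.g.~\cite{AMV,Chen,Detours,IO}. They are often designed first under a \emph{promise} that the optimum remains small at all times. When yes-instances are closed under deleting edges, the promise can often be dropped using a trick of Eppstein et al.~\cite{EGIS}: an insertion that would create a no-instance is queued and retried later. The trick is unavailable when yes-instances are closed only under deleting vertices. The updates may then lead from one yes-instance to another through arbitrary graphs, and the data structure has to notice the moment of arrival.

A standard example is the following problem, abbreviated \textsc{FVST}.

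\defproblem{\textsc{Feedback Vertex Set in Tournaments}}{A tournament $T$ on $n$ vertices and an integer $K$}{Decide whether $T-X$ is acyclic for some set $X$ of at most $K$ vertices.}

Kumar and Lokshtanov~\cite{KL} solve it in time $\Oh(1.619^K+n^{\Oh(1)})$. In the \emph{dynamic variant}, the vertex set and $K$ are fixed, and there are three operations:
\begin{itemize}[nosep]
\item \emph{Initialize} with a given tournament.
\item \emph{Update} by reversing one arc.
\item \emph{Query} for the answer to the current instance.
\end{itemize}
This variant was introduced by Zych-Pawlewicz and \.Zochowski~\cite{ZZ}. Under the promise that the optimum never exceeds a bound $g(K)$, they achieve update time $\Oh(g(K)^5)$ and query time $\Oh(3^KK^3g(K))$. For the related problem of deleting arcs they also handle arbitrary tournaments, with update time $\Oh(\log^2 n)$. For \textsc{FVST}, their work leaves the setting without a promise open. We settle it, with no dependence on $n$.

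\begin{theorem}\label{thm:fvst}
There is a deterministic data structure for dynamic \textsc{FVST} on arbitrary tournaments with initialization time $\Oh(K^2n^2)$, amortized update time $\Oh(K^2)$, and worst-case query time $\Oh(2.08^K)$. A positive answer comes with a solution.
\end{theorem}

Our approach comes from the dynamic data structure for \textsc{Closest String} of Olkowski et al.~\cite{OPRWZ}, which has two ingredients. The first is an approximate solution, read off from simple counters and refreshed only when past updates can pay for it. If the input is not close to the approximate solution, the answer is negative. The second is color-coding~\cite{AYZ}, which replaces the search for a witness by emptiness tests indexed by sets of colors. Theorem~\ref{thm:fvst} uses the first ingredient, with in-degrees as the approximate solution. Degree buckets and long backward arcs are used already in~\cite{ZZ}; the new step is their lazy maintenance.

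\medskip
The second ingredient applies much more widely. Let $\Ff$ be a finite family of graphs, or of tournaments. An \emph{obstruction} is a vertex set that induces a member of $\Ff$, and the input is \emph{$\Ff$-free} if it has no obstruction.

\defproblem{\textsc{$\Ff$-free Vertex Deletion}}{A graph or a tournament $G$ on $n$ vertices and an integer $K$}{Decide whether $G-X$ is $\Ff$-free for some set $X$ of at most $K$ vertices.}

In the dynamic variant an update is a \emph{flip}: it inserts or deletes an edge, or reverses an arc. A \emph{recognizer} for $\Ff$ is a data structure that maintains, under arbitrary flips, one bit telling whether $G$ is $\Ff$-free.

\begin{theorem}\label{thm:meta}
Let $h\geq 2$ be a constant and let every member of $\Ff$ have at most $h$ vertices. Suppose $\Ff$ has a recognizer with initialization time $I(n)$ and update time $U(n)$. Then dynamic \textsc{$\Ff$-free Vertex Deletion} has a randomized data structure with initialization time $K^{\Oh(1)}(n^2+I(n))$, update time $\Oh(K^{h-1}\log K\cdot U(n))$, and query time $h^KK^{\Oh(1)}$. For $h=3$ the query time is $\Oh(2.08^K)$. The update time is worst-case if $U(n)$ is, and each answer is correct with probability at least $2/3$.
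\end{theorem}

Known data structures for \textsc{Hitting Set}~\cite{AMV,BHRT} do not give this, because one flip can create or destroy $\Omega(n^{h-2})$ obstructions. We never find a single obstruction. Instead, we run recognizers on unions of random color classes and decode a small \textsc{Hitting Set} instance from their bits, as in non-adaptive group testing. Random colorings were used to shrink \textsc{Hitting Set} by Chitnis et al.~\cite{Chitnis} in streams, and by Bishnu et al.~\cite{Bishnu} in a query model with emptiness tests. Our reduction builds on these ideas as well.

One application is \textsc{Cluster Vertex Deletion}, where the three-vertex path $P_3$ is forbidden. The data structure of Iwata and Oka~\cite{IO} for this problem has update time polynomial in $\log n$ and in the current optimum, so it is fast only under a promise.

\begin{corollary}\label{cor:apps}
Dynamic \textsc{FVST} and dynamic \textsc{Cluster Vertex Deletion} have randomized data structures with worst-case update time $\Oh(K^2\log K)$ and query time $\Oh(2.08^K)$.
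\end{corollary}

Theorem~\ref{thm:meta} raises the question of which classes have fast recognizers. The critical case is that of \emph{cographs}, the graphs with no induced four-vertex path $P_4$. Shamir and Sharan~\cite{SS} handle edge updates in constant time for as long as the graph remains a cograph. The dynamic rankwidth data structure of Korhonen and Soko{\l}owski~\cite{KS} also needs a promise. We know of no earlier polylogarithmic bound for arbitrary updates.

\begin{theorem}\label{thm:cograph}
There is a randomized recognizer for cographs with initialization time $\Oh(n^2)$ and amortized update time $\Oh(\log n)$.
\end{theorem}

Here we merge twin modules, which we detect by hashing their neighborhoods. Kari et al.~\cite{KMRS} used this to recognize cographs in a communication model. The difficulty in our setting is that one flip can destroy $\Omega(n)$ nested modules. We lazily keep the damaged part of the decomposition, and we prove that it can be reused whole if the graph becomes a cograph again.

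Finally, we show that $P_4$ is exactly the boundary when one graph is forbidden. The lower bound assumes the Online Matrix-Vector (OMv) conjecture~\cite{HKNS}.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a fixed nonempty graph.
\begin{enumerate}[label=(\roman*),nosep]
\item If $H$ is an induced subgraph of $P_4$, then dynamic \textsc{$H$-free Vertex Deletion} has a randomized data structure with amortized update time $K^{\Oh(1)}\log n$ and query time $2^{\Oh(K)}$. If also $H\neq P_4$, the update time is $K^{\Oh(1)}$ in the worst case.
\item Otherwise, under the OMv conjecture, for no $\varepsilon>0$ is there a data structure with polynomial initialization time, amortized update time $\Oh(n^{1/2-\varepsilon})$ and amortized query time $\Oh(n^{1-\varepsilon})$, even for $K=0$.
\end{enumerate}
\end{theorem}

Part~(ii) assembles known ideas: the OMv reductions for short cycles~\cite{HHH,HKNS} and a static reduction of Dalirrooyfard et al.~\cite{DVV}. The main contribution is part~(i).

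\subparagraph*{Organization}
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:fvst} is proved in Section~\ref{sec:fvst}, and Theorem~\ref{thm:meta} with Corollary~\ref{cor:apps} in Section~\ref{sec:meta}. Section~\ref{sec:cographs} treats cographs and Section~\ref{sec:lower} gives the lower bounds. Two routine proofs are in Appendix~\ref{sec:omitted}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, $V$ for the vertex set, and $N(v)$ for the neighborhood of $v$. A \emph{triangle} in a tournament is a directed cycle of length three. A tournament is acyclic if and only if it has no triangle.

A \emph{hitting set} of a set family is a set that meets every member. Given $m$ sets of size at most $h$, one can find a hitting set of size at most $K$, or conclude that there is none, in time $h^Km^{\Oh(1)}$ by branching. For $h=3$, time $2.076^Km^{\Oh(1)}$ suffices~\cite{Wahlstrom}. We also use the following standard fact.

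\begin{lemma}\label{lem:witness}
If a family of sets of size at most $h$ has no hitting set of size at most $K$, then the same holds for some subfamily with at most $\binom{K+h}{h}$ members.
\end{lemma}
\begin{proof}
Take a minimal such subfamily $A_1,\ldots,A_m$. For each $i$, some set $B_i$ of size at most $K$ meets all its members except $A_i$. So $A_i\cap B_j=\emptyset$ if and only if $i=j$. By Bollob\'as's theorem~\cite{Bollobas}, any such system of pairs has $m\leq\binom{K+h}{h}$.
\end{proof}

\subparagraph*{Computation Model}
We use a word-RAM with $\Theta(\log n)$-bit words. Initialization time $I$ and amortized update time $U$ mean that initialization and the first $t$ updates take total time $\Oh(I+tU)$; amortized query time is defined similarly. For randomized data structures, the sequence of updates is independent of the random bits.

A randomized recognizer must allow, for any constant $a$, that on inputs with \emph{at most} $n$ vertices each answer is wrong with probability at most $n^{-a}$. The constants in its running times may depend on $a$.

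In the upper bounds we assume $2\leq K\leq n$. For a smaller budget, build the data structure for $K=2$ and lower the budget in the final call to \textsc{Hitting Set}.

\section{Feedback Vertex Set in Tournaments}\label{sec:fvst}

This section proves Theorem~\ref{thm:fvst}. Let $\delta(v)$ be the in-degree of $v$ in $T$, and call $\lambda(v)=\lfloor\delta(v)/K\rfloor$ the \emph{level} of $v$.

\begin{definition}
The tournament $T$ is \emph{tame} if every level contains at most $3K$ vertices. An arc $u\to v$ is \emph{long} if $\lambda(u)\geq\lambda(v)+2$. A triangle is \emph{local} if the levels of its vertices pairwise differ by at most $2$.
\end{definition}

In a tame tournament, at most $15K$ vertices are within two levels of a given vertex. Hence every vertex is in at most $\binom{15K}{2}$ local triangles.

\subsection{Degrees as an approximate solution}

\begin{lemma}\label{lem:levels}
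Let $X\subseteq V$ with $|X|\leq K$. If $T-X$ is acyclic, then $T$ is tame. Moreover, $T-X$ is acyclic if and only if $X$ meets every long arc and every local triangle.
\end{lemma}
\begin{proof}
Suppose $T-X$ is acyclic, and let $\rho(v)$ be the in-degree of $v$ in $T-X$. The values $\rho(v)$ are distinct, every arc $u\to v$ of $T-X$ has $\rho(u)<\rho(v)$, and $\delta(v)-K\leq\rho(v)\leq\delta(v)$.

A vertex of level $i$ outside $X$ satisfies $(i-1)K\leq\rho(v)<(i+1)K$. So there are at most $2K$ such vertices, and $T$ is tame. A long arc $u\to v$ has $\delta(u)>\delta(v)+K$. If it avoided $X$, we would get $\rho(u)\geq\delta(u)-K>\delta(v)\geq\rho(v)$, a contradiction. Clearly $X$ also meets every triangle.

For the converse, consider a triangle with no long arc. The level drops by at most one along each of its arcs, and each of its vertices reaches the others in at most two steps. So the triangle is local. Hence a set that meets all long arcs and all local triangles meets all triangles.
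\end{proof}

\subsection{Lazy maintenance}

Let $B$ be the undirected graph formed by the long arcs. A vertex is \emph{heavy} if its degree in $B$ exceeds $K$. An edge of $B$ is \emph{light} if it has no heavy endpoint. When a level is large, one flip can change the status of $\Omega(n)$ arcs. We therefore keep this information only for the most recent tame tournament.

\begin{lemma}\label{lem:lazy}
With initialization time $\Oh(K^2n^2)$ and amortized update time $\Oh(K^2)$, one can maintain whether $T$ is tame and, whenever it is, lists of all heavy vertices, light edges and local triangles, together with the lengths of these lists.
\end{lemma}
\begin{proof}
For the current $T$ we keep the adjacency matrix, the in-degrees, a doubly linked list for each level, and the number of levels with more than $3K$ vertices. This takes constant time per flip.

The remaining data describe a tame \emph{snapshot} $T^\circ$. We store its levels $\lambda^\circ$ and its local triangles, each linked to its three vertices. We store its graph $B$ as adjacency lists with a matrix of pointers into them, together with the lists of heavy vertices and light edges. Inserting or deleting an edge of $B$ takes time $\Oh(K)$, because a vertex that becomes or ceases to be heavy has degree at most $K+1$. Finally, we log all flips made since the snapshot was taken.

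Whenever $T$ is tame after an update, we make $T$ the new snapshot. Suppose the log has $t$ flips, and call their endpoints \emph{touched}. It suffices to show that the change takes time $\Oh(K^2t)$.

A triple with no touched vertex has the same arcs and levels in $T$ and $T^\circ$. So we delete the stored triangles that contain a touched vertex. Then, for each touched vertex, we try all pairs of vertices within two levels of it in $T$, and we insert each local triangle found from its first touched vertex only. Both tournaments are tame, so this costs $\Oh(K^2)$ per touched vertex.

To update $B$, we first recheck the $t$ logged pairs. Let $\ell(v)=|\lambda(v)-\lambda^\circ(v)|$. This value is zero for untouched vertices, and $\sum_v\ell(v)\leq2t$. Suppose an arc $u\to v$ outside the log is long in exactly one of $T$ and $T^\circ$. Then one of the numbers $\lambda(u)-\lambda(v)$ and $\lambda^\circ(u)-\lambda^\circ(v)$ is at least $2$ and the other is at most $1$. They differ by at most $\ell(u)+\ell(v)$, so
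\[
\ell(u)+\ell(v)\geq1\qquad\text{and}\qquad|\lambda(u)-\lambda(v)|\leq1+\ell(u)+\ell(v).
\]
Thus, for each $w$ with $\ell(w)\geq1$, it is enough to recheck the arcs between $w$ and the vertices within $1+2\ell(w)$ levels of it in $T$. Every changed arc is then found from its endpoint with the larger value of $\ell$. As $T$ is tame, this makes $\Oh(K\ell(w))$ checks for $w$ and $\Oh(Kt)$ checks in total. Each check costs $\Oh(K)$. Lastly, we reset $\lambda^\circ$ on the touched vertices and clear the log.

To initialize, we start from an acyclic tournament, which is tame and has no long arcs or triangles, and reach the input by at most $\binom n2$ flips.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fvst}]
We maintain the data structure of Lemma~\ref{lem:lazy}. If $T$ is not tame, the answer is negative by Lemma~\ref{lem:levels}. Otherwise, the solutions are the sets of at most $K$ vertices that meet all edges of $B$ and all local triangles. Every solution contains all heavy vertices. So the solutions are exactly the hitting sets of size at most $K$ of the family consisting of the heavy vertices (as singletons), the light edges and the local triangles.

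A vertex meets at most $K$ light edges and at most $\binom{15K}{2}$ local triangles. Hence we answer negatively if there are more than $K$ heavy vertices, more than $K^2$ light edges, or more than $K\binom{15K}{2}$ local triangles. Otherwise the family has $\Oh(K^3)$ members of size at most three, and we solve it in time $2.076^KK^{\Oh(1)}=\Oh(2.08^K)$.
\end{proof}

\section{From recognition to vertex deletion}\label{sec:meta}

We first prove Theorem~\ref{thm:meta}, and then supply the recognizers needed for Corollary~\ref{cor:apps}.

\subsection{A meta-theorem}

We use two layers of colors. The first layer replaces $V$ by a universe of size $K^{\Oh(1)}$, which makes queries fast. The second has only $\Oh(K)$ colors, which keeps the number of recognizers small. Put
\[
w=h\binom{K+h}{h},\qquad c=10w^2,\qquad q=2hK,\qquad t=\lceil h\log_2c\rceil+5.
\]
At initialization we sample independent, uniformly random functions $\pi\colon V\to[c]$ and $\rho_1,\ldots,\rho_t\colon[c]\to[q]$. For every $i\in[t]$ and every nonempty $Q\subseteq[q]$ with $|Q|\leq h$, we run a recognizer on the subgraph induced by
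\[
V_{i,Q}=\{v\in V:\rho_i(\pi(v))\in Q\}.
\]

A flip of the pair $u,v$ is passed to the recognizers that contain both $u$ and $v$. A vertex belongs to $\Oh(tq^{h-1})=\Oh(K^{h-1}\log K)$ of them. This gives the claimed update and initialization times.

Call a nonempty set $e\subseteq[c]$ with $|e|\leq h$ \emph{suspicious} if, for every $i\in[t]$, the recognizer of $V_{i,\rho_i(e)}$ reports that there is an obstruction. On a query, we compute the family $\mathcal E$ of suspicious sets in time $\Oh(tc^h)=K^{\Oh(1)}$. We answer positively if and only if $\mathcal E$ has a hitting set of size at most $K$. This gives the claimed query time.

It remains to bound the error at a fixed query. The next two lemmas assume that the recognizers answer correctly.

\begin{lemma}\label{lem:no}
On a no-instance, with probability at least $19/20$ the family $\mathcal E$ has no hitting set of size at most $K$.
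\end{lemma}
\begin{proof}
By Lemma~\ref{lem:witness}, there is a family $\mathcal W$ of obstructions with no hitting set of size at most $K$, whose union $W$ has at most $w$ vertices. The function $\pi$ is injective on $W$ with probability at least $1-\binom w2/c\geq19/20$. Assume that it is.

For every $O\in\mathcal W$ and every $i$ we have $O\subseteq V_{i,\rho_i(\pi(O))}$, so $\pi(O)$ is suspicious. Thus, if $Y$ is a hitting set of $\mathcal E$, then $W\cap\pi^{-1}(Y)$ is a hitting set of $\mathcal W$ of size at most $|Y|$. Hence $|Y|>K$.
\end{proof}

\begin{lemma}\label{lem:yes}
On a yes-instance, with probability at least $31/32$ the family $\mathcal E$ has a hitting set of size at most $K$.
\end{lemma}
\begin{proof}
Fix a solution $X$ and the function $\pi$, and let $Y=\pi(X)$. Consider a nonempty set $e\subseteq[c]\setminus Y$ with $|e|\leq h$. For each $i$, the sets $\rho_i(e)$ and $\rho_i(Y)$ intersect with probability at most $hK/q=1/2$. If they are disjoint, then $V_{i,\rho_i(e)}$ avoids $X$ and so contains no obstruction. Hence $e$ is suspicious with probability at most $2^{-t}$. There are at most $c^h$ choices of $e$. So with probability at least $1-c^h2^{-t}\geq31/32$, every suspicious set meets $Y$.
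\end{proof}

There are $K^{\Oh(1)}\leq n^{\Oh(1)}$ recognizers. For a large enough constant $a$, they all answer correctly at the given query with probability at least $19/20$. The total error is therefore at most $1/10$, which proves Theorem~\ref{thm:meta}. Taking the majority of $\Oh(\log(1/\eta))$ independent copies reduces the error to $\eta$.

\subsection{Two constant-time recognizers}

\begin{lemma}\label{lem:simple}
Acyclic tournaments and $P_3$-free graphs have recognizers with initialization time $\Oh(n^2)$ and worst-case update time $\Oh(1)$.
\end{lemma}
\begin{proof}
In a tournament, a triple that is not a triangle has exactly one vertex with arcs from both others. So the number of triangles is $\binom{|V|}{3}-\sum_v\binom{\delta(v)}{2}$. A flip changes two terms of this sum.

For a graph, let $A$ be the adjacency matrix with ones added on the diagonal, let $d_v=|N(v)|+1$, and let $D=\mathrm{diag}(d_v)$. A $P_3$-free graph is a disjoint union of cliques, so it satisfies $A^2=DA$. If instead $u$ and $v$ are the ends of an induced $P_3$, then $(A^2)_{uv}\geq1$ and $(DA)_{uv}=0$. We test this identity in the manner of Freivalds. Sample $x,y\in[2n^a]^V$ uniformly at random, and maintain $Ax$, $Ay$ and
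\[
x^\top(A^2-DA)y=\sum_{v\in V}\bigl((Ax)_v-x_vd_v\bigr)(Ay)_v.
\]
A flip changes two terms, and all numbers have $\Oh(\log n)$ bits. If $A^2\neq DA$, the sum is a nonzero polynomial of degree two in $x,y$. By the Schwartz--Zippel lemma it then vanishes with probability at most $n^{-a}$.
\end{proof}

Corollary~\ref{cor:apps} follows from Lemma~\ref{lem:simple} and Theorem~\ref{thm:meta} with $h=3$.

\section{Cographs}\label{sec:cographs}

We now prove Theorem~\ref{thm:cograph}. A \emph{module} is a vertex set $M$ such that each vertex outside $M$ is adjacent to all or none of $M$. Two vertices are \emph{twins} if they form a module. A \emph{cotree} is a rooted full binary tree whose inner nodes are labeled $0$ or $1$. It defines a graph on its leaves, in which two leaves are adjacent when their lowest common ancestor has label $1$. A graph is a cograph if and only if it is defined by a cotree, and every cograph with at least two vertices has twins~\cite{CLS}.

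We cover the current graph $G$, whether or not it is a cograph, by fragments of cotrees. A flip cuts off a constant number of new fragments, and we then glue fragments greedily.

\subsection{Pieces}

Consider a cotree $S$ whose leaves are a nonempty set $X\subseteq V$ and possibly one extra leaf, the \emph{hole}. For $x\in X$, let $N_S(x)$ be the set of neighbors of $x$ in $X$ according to $S$. For a node $y$, let $X_y$ be the set of vertices in the subtree of $y$. Let $J_y$ be the set of vertices of $X\setminus X_y$ whose lowest common ancestor with $y$ has label $1$.

If there is a hole, its proper ancestors form the \emph{spine}. Each $x\in X$ \emph{hangs} at its lowest ancestor on the spine. Let $J$ and $U$ be the sets of vertices hanging at nodes labeled $1$ and $0$, respectively. Two vertices that hang at different nodes are adjacent according to $S$ exactly when the higher one is in $J$. If there is no hole, put $J=\emptyset$.

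\begin{definition}\label{def:piece}
A \emph{piece} is a triple $(S,A,R)$, where $S$ is as above and $A,R$ are disjoint subsets of $V\setminus X$, such that for every $x\in X$,
\[
N(x)=\begin{cases}N_S(x)\cup A\cup R&\text{if }x\in J,\\ N_S(x)\cup A&\text{otherwise.}\end{cases}
\]
The piece is \emph{open} if $S$ has a hole. Otherwise it is \emph{closed}, and we require $R=\emptyset$. An open piece is \emph{long} if the labels along its spine form at least four maximal runs of equal labels.
\end{definition}

In a closed piece, $X$ is a module and $A$ is its outside neighborhood. The condition in the definition involves only the neighborhoods of vertices in $X$. Hence \emph{a piece remains a piece after any flip with both endpoints outside $X$}.

We use two operations to take pieces apart.
\begin{description}
\item[Split.] Let $y$ be a non-root node, which must lie on the spine if the piece is open. Replace the piece by $(S_y,A\cup J_y,R)$ and $(S',A,R\cup X_y)$. Here $S_y$ is the subtree of $y$, and $S'$ is $S$ with this subtree replaced by a hole.
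\item[Close.] Suppose the piece is open, and either $R=\emptyset$ or all spine labels are equal. Delete the hole and suppress its parent. The result is closed, with outside neighborhood $A\cup R$ if all spine labels are $1$, and $A$ otherwise.
\end{description}
Both operations produce pieces. For a split, every vertex of $X_y$ has exactly the neighbors $J_y$ in $X\setminus X_y$; and in an open piece, a vertex of $X\setminus X_y$ is in $J$ exactly when it is in $J_y$. For closing, either $R=\emptyset$, or $J=X$, or $J=\emptyset$.

We use three \emph{merging rules}, each of which produces a closed piece. Primes and indices on $X,A,R,J,U$ indicate the piece to which they belong.
\begin{enumerate}[label=(M\arabic*)]
\item Take two closed pieces. If $A_1=A_2$, put their trees under a new root labeled $0$, with outside neighborhood $A_1$. If $A_1\cup X_1=A_2\cup X_2$, put them under a new root labeled $1$, with outside neighborhood $A_1\setminus X_2$.
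\item If a long piece has $R=\emptyset$, close it.
\item If a long piece $(S,A,R)$ and a closed piece $(S',A',\emptyset)$ satisfy $X'=R$ and $A'=A\cup J$, substitute $S'$ for the hole of $S$. The outside neighborhood is $A$.
\end{enumerate}
In the first case of (M1), the set $A_1$ avoids $X_1\cup X_2$, so there are no edges between $X_1$ and $X_2$. In the second case $X_2\subseteq A_1$, so all these edges are present, and $A_1\setminus X_2=A_2\setminus X_1$. In (M3), the edges between $X$ and $X'$ are exactly those between $J$ and $X'$, as the new tree requires. So each rule produces a piece.

\subsection{Greedy merging suffices}

A \emph{decomposition} is a collection of closed and long pieces whose vertex sets partition $V$. The following lemma is the core of the data structure. It shows that old long pieces never prevent us from rebuilding a cotree.

\begin{lemma}\label{lem:complete}
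Suppose no merging rule applies to a decomposition of $G$. Then $G$ is a cograph if and only if the decomposition has exactly one piece.
\end{lemma}

We derive it from two properties of long pieces. Note that the spine labels of a long piece, read from the root, contain both $1,0,1$ and $0,1,0$ as subsequences.

\begin{lemma}\label{lem:hole}
Let $(S,A,R)$ be a long piece in a cograph. Then every $r\in R$ satisfies $N(r)\setminus R=A\cup J$. In particular, $R$ is a module.
\end{lemma}
\begin{proof}
By Definition~\ref{def:piece}, $N(r)\cap X=J$.

Let $a\in A$. Choose $x\in U$ hanging above some $y\in J$, so that $x$ and $y$ are not adjacent. If $a$ were not adjacent to $r$, then $x,a,y,r$ would be an induced path.

Let $b\notin X\cup A\cup R$. Choose $y\in J$ hanging above some $x\in U$, so that $x$ and $y$ are adjacent. If $b$ were adjacent to $r$, then $x,y,r,b$ would be an induced path.
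\end{proof}

\begin{lemma}\label{lem:nested}
Let $(S,A,R)$ and $(S',A',R')$ be distinct pieces in a decomposition of a cograph, the first of them long. Then $X'\subseteq R$ or $X'\cap R=\emptyset$. If $X'\subseteq R$ and the second piece is long, then $|R'|<|R|$.
\end{lemma}
\begin{proof}
Fix $y\in J$ and $x\in U$. A vertex outside $X$ is in $R$ exactly when it is adjacent to $y$ and not to $x$. So two vertices of $X'$ with the same neighbors outside $X'$ are both in $R$ or both outside $R$. This settles the case of a closed second piece.

If the second piece is long, the same argument shows that each of $J'$ and $U'$ is contained in $R$ or disjoint from it. Some vertex of $U'$ hangs between two vertices of $J'$ and is adjacent to exactly one of them. Since $R$ is a module by Lemma~\ref{lem:hole}, $J'\subseteq R$ implies $U'\subseteq R$. Likewise, some vertex of $J'$ hangs between two vertices of $U'$ and is adjacent to exactly one of them. So $U'\subseteq R$ implies $J'\subseteq R$. This proves the first claim.

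Finally, let $X'\subseteq R$. Every vertex of $R'$ is adjacent to $J'$ and not to $U'$, so it lies in the module $R$. Hence $R'\subseteq R\setminus X'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
If there is one piece, then $X=V$ and $A=R=\emptyset$, so its tree defines $G$ and $G$ is a cograph.

Conversely, let $G$ be a cograph. If there is a long piece, choose one with $|R|$ minimum and put $M=R$. Otherwise put $M=V$. In the first case $M\neq\emptyset$, since (M2) does not apply. By Lemmas~\ref{lem:hole} and~\ref{lem:nested}, in both cases $M$ is a module and a union of vertex sets of closed pieces.

Suppose $M$ contains at least two pieces, and pick one vertex from each piece in $M$. These vertices induce a cograph, in which two of them are twins. Let $X_1$ and $X_2$ be the corresponding pieces. As $M$ and all pieces in $M$ are modules, $X_1$ and $X_2$ have the same neighbors outside $X_1\cup X_2$. Being disjoint modules, they are joined by all possible edges or by none. So (M1) applies, a contradiction.

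Hence $M$ is the vertex set of a single closed piece. If $M=R$ for a long piece, then by Lemma~\ref{lem:hole} the outside neighborhood of $M$ is $A\cup J$. So (M3) applies, again a contradiction. Therefore $M=V$, and there is exactly one piece.
\end{proof}

\subsection{The data structure}

Give each vertex $v$ an independent random string $r_v$ of $b=\Theta(\log n)$ bits. The \emph{fingerprint} of $Z\subseteq V$ is $\varphi(Z)=\bigoplus_{v\in Z}r_v$. Two fixed distinct sets have equal fingerprints with probability $2^{-b}$. We store the trees of the pieces explicitly, but only the fingerprints of the sets $X,A,R,J$.

\begin{lemma}\label{lem:trees}
A forest of cotrees with $\Oh(n)$ nodes can be maintained with amortized time $\Oh(\log n)$ for each of the following operations:
\begin{itemize}[nosep]
\item create or delete an isolated node, link a root below a node, or cut a node from its parent;
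\item find a root, a lowest common ancestor, or the child of a node towards a given descendant;
\item compute $\varphi(X_y)$ and $\varphi(J_y)$ for a node $y$;
\item count the runs of labels on the proper ancestors of $y$, or find the top node of a given run.
\end{itemize}
\end{lemma}

This is a standard augmentation of link-cut trees; see Appendix~\ref{sec:omitted}. Every set formed by a split, a closing or a merge is a disjoint union of two known sets, or a known set with a known subset removed. So each of these operations takes amortized time $\Oh(\log n)$, including the computation of fingerprints.

\begin{proof}[Proof of Theorem~\ref{thm:cograph}]
We maintain a decomposition to which no merging rule applies. By Lemma~\ref{lem:complete}, it suffices to report whether it has one piece. The root of each tree holds the fingerprints of its piece and a pointer to the hole.

Pieces are \emph{registered} in four balanced search trees. A closed piece is registered under the keys $\varphi(A)$, $\varphi(A\cup X)$ and $(\varphi(X),\varphi(A))$, one in each of the first three trees. A long piece is registered in the fourth under $(\varphi(R),\varphi(A\cup J))$. Equal keys are ordered by creation time. Given a piece, we can thus find in time $\Oh(\log n)$ a rule that involves it and at most one registered piece. Among several options we use a fixed order of rules, and then take the oldest partner.

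To flip the pair $u,v$, we unregister the pieces containing $u$ and $v$ and proceed as follows.
\begin{enumerate}
\item \emph{Isolate $u$, and then $v$.} Suppose the piece of $u$ is open, and let $y$ be the node at which $u$ hangs. Split at $y$, unless it is the root. Split at the child of $y$ towards the hole, unless that child is the hole. The piece of $u$ now has a one-node spine, so we close it. Once the piece of $u$ is closed, split it at the leaf $u$, unless it consists of $u$ alone. This leaves the closed piece $\{u\}$ and at most three open pieces.
\item \emph{Flip.} Toggle $v$ in the set $A$ of the piece $\{u\}$, and $u$ in the set $A$ of the piece $\{v\}$. All other pieces remain pieces.
\item \emph{Dissolve short pieces.} Split each open piece that is not long at the top nodes of its second and third runs, if these exist. Close the resulting pieces, of which there are at most three.
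\item \emph{Merge.} Put the unregistered pieces on a stack. While the stack is nonempty, pop a piece and look for a rule as above. If there is one, unregister the partner (if any), apply the rule and push the result. Otherwise register the piece.
\end{enumerate}
No rule ever applies among registered pieces, so the invariant holds when the stack is empty. To initialize, we create the closed pieces $\{v\}$ with $A=N(v)$ and run Step~4.

Consider the number of pieces plus the number of open pieces. This potential is initially $n$. Steps~1--3 take $\Oh(1)$ operations and raise it by $\Oh(1)$, while each merge lowers it. So initialization and $t$ updates perform $\Oh(n+t)$ operations on pieces, and the amortized update time is $\Oh(\log n)$. This bound holds even if fingerprints collide.

We restart from the adjacency matrix with fresh random strings after every $n^2$ updates, which does not change the amortized time. To bound the error between two restarts, consider the ideal execution that compares sets instead of fingerprints. It does not depend on the random strings, and it uses $\Oh(n^2)$ sets in keys and tests. With probability $1-\Oh(n^42^{-b})$, distinct sets among these have distinct fingerprints. The real execution then produces the same pieces as the ideal one. Taking $b=(a+4)\log_2n+\Oh(1)$ gives error at most $n^{-a}$.
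\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(i)]
The case of a one-vertex graph $H$ is trivial. If $H$ has two vertices, a recognizer only needs to count edges. If $H$ has three vertices, it is $P_3$ or the complement of $P_3$, and we apply Lemma~\ref{lem:simple} to $G$ or to its complement. For $H=P_4$ we use Theorem~\ref{thm:cograph}. In each case Theorem~\ref{thm:meta} gives the result.
\end{proof}

\section{Lower bounds}\label{sec:lower}

It remains to prove Theorem~\ref{thm:dichotomy}(ii). All matrix products in this section are Boolean.

\begin{conjecture}[OMv~\cite{HKNS}]
For no $\varepsilon>0$ is there an algorithm with error probability at most $1/3$ that receives an $N\times N$ matrix $M$ and then $N$ vectors $v$, outputs each product $Mv$ before seeing the next vector, and runs in total time $\Oh(N^{3-\varepsilon})$.
\end{conjecture}

Henzinger et al.~\cite{HKNS} proved that the conjecture implies the same statement for $N$ pairs of vectors $(u,v)$ and the products $u^\top Mv$. We use the following form, derived in Appendix~\ref{sec:omitted}.

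\begin{lemma}\label{lem:oumv}
Assume the OMv conjecture, and let $\varepsilon>0$ and a polynomial $P$ be given. No algorithm computes $u^\top Mv$ online for an $N\times N$ matrix $M$ and any number $t$ of pairs $(u,v)$ in total time $\Oh(P(N)+tN^{2-\varepsilon})$, with each answer correct with probability at least $2/3$.
\end{lemma}

Call $H$ \emph{hard} if one can build in polynomial time graphs $G(M,u,v)$ with the following properties:
\begin{itemize}[nosep]
\item they have $\Oh(N^2)$ vertices, and the vertex set depends only on $M$;
\item changing one entry of $u$ or $v$ amounts to $\Oh(1)$ flips, computable in constant time;
\item $G(M,u,v)$ contains an induced copy of $H$ if and only if $u^\top Mv=1$.
\end{itemize}
If $H$ is hard, then so is its complement. In all constructions below there are vertices $l_i$ and $r_j$ for $i,j\in[N]$.

\subsection{Graphs with a triangle}

The next proof is the clique covering argument of Dalirrooyfard et al.~\cite{DVV}. We repeat it to check that it is compatible with updates.

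\begin{lemma}\label{lem:triangle}
Every graph $H$ that contains a triangle is hard.
\end{lemma}
\begin{proof}
Let $G_0$ have one further vertex $s$. Its edges are $l_ir_j$ for $M_{ij}=1$, $sl_i$ for $u_i=1$, and $sr_j$ for $v_j=1$. It contains a triangle if and only if $u^\top Mv=1$.

Choose a smallest collection $C_1,\ldots,C_m$ of subsets of $V(H)$ such that each $H[C_i]$ is $3$-colorable and each triangle of $H$ lies in some $C_i$. The triangles themselves form such a collection, and $m\geq1$. The graph $G$ has a part $V_a$ for each $a\in V(H)$. It equals $\{a\}\times V(G_0)$ if $a\in C_1$, and is a single vertex otherwise. Edges occur only between parts $V_a,V_b$ with $ab\in E(H)$. If $a,b\in C_1$, then $(a,x)$ and $(b,y)$ are adjacent exactly when $xy\in E(G_0)$. Otherwise the two parts are completely joined. One flip in $G_0$ causes $\Oh(1)$ flips in $G$.

Suppose $x_1x_2x_3$ is a triangle of $G_0$, and let $\chi$ be a proper $3$-coloring of $H[C_1]$. The vertices $(a,x_{\chi(a)})$ for $a\in C_1$, together with the one-vertex parts, induce a copy of $H$.

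Now suppose $G_0$ has no triangle but $G$ contains a copy $H'$ of $H$. The map $p$ that sends $V_a$ to $a$ is a homomorphism from $G$ to $H$. It sends each triangle of $H'$ to a triangle of $H$. That triangle does not lie in $C_1$, for then the second coordinates would form a triangle in $G_0$. So the sets $V(H')\cap p^{-1}(C_i)$ for $2\leq i\leq m$ cover all triangles of $H'$. Each of them induces a $3$-colorable graph, which contradicts the minimality of $m$.
\end{proof}

\subsection{The remaining graphs}

\begin{lemma}\label{lem:cycles}
The cycles $C_4$ and $C_5$ are hard.
\end{lemma}
\begin{proof}
For $C_4$, add a vertex $e_{ij}$ adjacent to $l_i$ and $r_j$ whenever $M_{ij}=1$. Add a vertex $s$ adjacent to each $l_i$ with $u_i=1$ and each $r_j$ with $v_j=1$. The graph is bipartite, so every $4$-cycle is induced. Two distinct vertices $e_{ij}$ have at most one common neighbor. Hence the $4$-cycles are exactly the cycles $s,l_i,e_{ij},r_j$ with $u_i=M_{ij}=v_j=1$.

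For $C_5$, take the edges $l_ir_j$ for $M_{ij}=1$ and add a path $s,z,s'$. Make $s$ adjacent to each $l_i$ with $u_i=1$, and $s'$ to each $r_j$ with $v_j=1$. Deleting $z$ leaves a bipartite graph, so every $5$-cycle passes through $z$. Hence the $5$-cycles are exactly the cycles $z,s,l_i,r_j,s'$ with $u_i=M_{ij}=v_j=1$, and they are induced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(ii)]
If $H$ or its complement contains a triangle, then $H$ is hard by Lemma~\ref{lem:triangle}. Otherwise $H$ has at most five vertices by Ramsey's theorem. It is then $C_5$, $C_4$, the complement of $C_4$, or an induced subgraph of $P_4$. The last case is excluded, so $H$ is hard by Lemma~\ref{lem:cycles}.

Suppose a data structure as in the statement exists, and assume without loss of generality that $\varepsilon<1/2$. Initialize it on $G(M,0,0)$, which has $n=\Oh(N^2)$ vertices. Each pair $(u,v)$ is handled by $\Oh(N)$ flips and one query, in amortized time
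\[
\Oh(N\cdot n^{1/2-\varepsilon}+n^{1-\varepsilon})=\Oh(N^{2-2\varepsilon}).
\]
This contradicts Lemma~\ref{lem:oumv}.
\end{proof}

\appendix
\section{Omitted proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
We use the link-cut trees of Sleator and Tarjan~\cite{ST}. They partition each tree into \emph{solid} paths, each stored in a splay tree; the other edges are \emph{dashed}. \emph{Exposing} $y$ makes the path from the root to $y$ a maximal solid path. This takes amortized $\Oh(\log n)$ rotations and exchanges of solid and dashed edges. Links, cuts, roots and lowest common ancestors are supported within the same bound. The child of a node towards $y$ is its successor on the exposed path to $y$.

Let $f(z)=r_z$ if $z$ is a vertex, and $f(z)=0$ if $z$ is a hole. For an inner node $z$, let $f(z)$ be the XOR of $\varphi(X_{z'})$ over the children $z'$ attached to $z$ by dashed edges. For the subpath represented by each splay subtree, we store:
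\begin{itemize}[nosep]
\item the XOR of $f(z)$ over all its nodes, and over its nodes labeled $1$;
\item the first label, the last label and the number of runs of labels.
\end{itemize}
These values are recomputed in constant time after a rotation.

The XOR of $f$ over a whole solid path with top node $z'$ equals $\varphi(X_{z'})$. When an edge below $z$ changes between solid and dashed, $z$ is the root of its splay tree. So $f(z)$ and the values stored at $z$ can be corrected in constant time. Such a change preserves all sets $X_y$, so no other value is affected. A link or a cut is performed after exposing the parent, and it then changes $f$ only at the parent.

After exposing $y$ we have $\varphi(X_y)=f(y)$. Moreover, $\varphi(J_y)$ is the XOR of $f(z)$ over the proper ancestors $z$ of $y$ labeled $1$. These ancestors, together with those labeled $0$, form the left splay subtree of $y$ once $y$ is splayed. The number of runs is stored there too. The top node of a given run is found by one descent guided by the run counts, which is paid for by splaying the node found.
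\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oumv}]
Suppose such an algorithm exists, with $\varepsilon\leq1$. Consider an $L\times L$ matrix and $L$ online pairs of vectors. Choose a constant $\gamma\in(0,1)$ so small that $N=\lceil L^\gamma\rceil$ satisfies $P(N)=\Oh(L)$. Pad the matrix with zeros and cut it into $\Oh(L^2/N^2)$ blocks of size $N\times N$. Run $\Oh(\log L)$ independent copies of the algorithm on each block and take majorities. Then all answers are correct with probability at least $2/3$. Each product $u^\top Mv$ is the disjunction of the products for the blocks. The total time is
\[
\Oh\!\left(\frac{L^2}{N^2}\bigl(L+LN^{2-\varepsilon}\bigr)\log L\right)=\Oh\bigl(L^{3-\gamma\varepsilon}\log L\bigr),
\]
which contradicts the result of~\cite{HKNS} quoted in Section~\ref{sec:lower}.
\end{proof}

\end{document}
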